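\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\ov}{\overline}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\trdeg}{trdeg}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{clm}[thm]{Claim}
\newtheorem{crl}[thm]{Corollary}
\newtheorem{hyp}[thm]{Hypothesis}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{qst}[thm]{Question}
\numberwithin{equation}{section}

\begin{document}
\title{Orbits of zero-cycles on surfaces of geometric genus one}
\author{Claude}
\date{Autonomous unpublished manuscript}
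\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $S$ be a smooth complex projective surface and let $CH_0(S)$ be its Chow group of $0$-cycles. The \emph{orbit} of an effective $0$-cycle is the set of effective $0$-cycles rationally equivalent to it. Mumford~\cite{mum} proved that if $p_g(S)>0$ then a very general effective cycle of any given degree has countable orbit. If $p_g(S)=q(S)=0$, Bloch's conjecture says that all points of $S$ lie in one orbit. This was proved in~\cite{bkl} for surfaces not of general type, and a proof for all surfaces has been announced in~\cite{openai}.

A countable orbit can still be large. Maclean~\cite{maclean} proved that a general point of a general projective $K3$ surface has dense orbit; see~\cite{huy,voisinorb} for the role of such density statements in the study of $CH_0$ of $K3$ surfaces. She also proved that if the orbit of a generic point of $S$ is Zariski dense then $p_g(S)\le 1$. Density also forces $q(S)=0$, because an orbit lies in a fiber of the Albanese map. The converse for $p_g=0$ follows from Bloch's conjecture, and what remains is the following.

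\begin{qst}\label{qst:dense}
Suppose that $p_g(S)=1$ and $q(S)=0$. Is the orbit of a very general point of $S$ Zariski dense?
\end{qst}

If $S$ is not of general type the answer is affirmative. This is an easy consequence of known results, see Proposition~\ref{prp:special}. We will show that for surfaces of general type the answer is negative, and that orbits can be as small as possible.

\begin{dfn}\label{dfn:trivial}
A surface $S$ has \emph{trivial orbits} if for every $n\ge 1$ and for very general $(s_1,\ldots,s_n)\in S^n$ the only effective cycle rationally equivalent to $s_1+\ldots+s_n$ is $s_1+\ldots+s_n$ itself.
\end{dfn}

Our main result reads as follows.

\begin{thm}\label{thm:main}
The moduli space of minimal surfaces of general type with $p_g=1$, $q=0$ and $K^2=4$ has an irreducible component, of dimension at least $12$, whose very general member has trivial orbits.
\end{thm}

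We will obtain Theorem~\ref{thm:main} by deforming explicit surfaces. Let $E$ be any elliptic curve and let $G$ be the symmetric group on three letters. Then $G$ acts on the abelian surface
\begin{equation*}
A:=\{(e_1,e_2,e_3)\in E^3\mid e_1+e_2+e_3=0\},
\end{equation*}
and the quotient map is the natural map $\pi\colon A\to|\cO_E(3\cdot 0)|\cong\PP^2$. Given a line $\ell\subset\PP^2$ we let $C_\ell:=\pi^{-1}(\ell)$. Let $D$ be the genus-$2$ curve $w^2=u^6+1$, with the action of $G$ generated by
\begin{equation}\label{action}
(u,w)\mapsto(\zeta u,w),\qquad (u,w)\mapsto(1/u,w/u^3),
\end{equation}
where $\zeta$ is a primitive cube root of $1$. Let $E'$ be the elliptic curve which is the quotient of $D$ by a transposition. We let
\begin{equation}\label{surface}
X_\ell:=(C_\ell\times D)/G .
\end{equation}
This is a product-quotient surface in the sense of~\cite{bcgp}.

\begin{thm}\label{thm:explicit}
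Let $\ell$ be very general and let $S_\ell$ be the minimal resolution of $X_\ell$. Then the following hold:
\begin{enumerate}
\item[(1)] $S_\ell$ is a minimal surface of general type with $p_g=1$, $q=0$ and $K^2=4$.
\item[(2)] Up to powers of the Lefschetz motive as direct summands, $S_\ell$ has the same rational Chow motive as the Kummer $K3$ surface of $E\times E'$.
\item[(3)] $S_\ell$ has trivial orbits.
\end{enumerate}
\end{thm}

By Item~(2) a correspondence identifies the groups of degree-$0$ cycles with rational coefficients on $S_\ell$ and on a $K3$ surface. Thus density of orbits cannot be read off from the transcendental motive. To our knowledge these are the first regular surfaces with $p_g=1$ for which the orbit of a very general point is known not to be dense.

Let us outline the proofs. A family of pairs of rationally equivalent points which covers $S$ is a correspondence preserving the holomorphic $2$-forms. If $p_g\ge2$ it preserves the ratio of two forms, and that rules out density. If $p_g=1$ the condition has plenty of local solutions. As in Voisin's work on general surfaces in $\PP^3$~\cite{voisinvar}, we get more information by applying Mumford's theorem to the total space of a family. The $2$-forms of the surfaces $X_\ell$ are all induced by a single form
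\begin{equation*}
\sigma=(\eta_1+u\eta_2)\wedge\frac{du}{w}
\end{equation*}
on $A\times D$, where $\eta_1,\eta_2$ is a basis of $H^0(\Omega^1_A)$. Hence a correspondence that exists for very general $\ell$ preserves the kernel foliation of $\sigma$. Along a leaf $u$ is constant, while the point of $A$ moves on a straight line whose slope depends on $u$. For very general $u$ that line is Zariski dense in $A$. Using an argument of Ax~\cite{ax1,ax2} we deduce that the correspondence is linear on $A$, and then that it is trivial. The same method applies to cycles of any degree.

It follows that a correspondence on a deformation of $X_\ell$ can only specialize to a multiple of the diagonal, plus components which do not dominate $X_\ell$. If it is not the diagonal, its leading term is a non-zero multivalued vector field preserving the $2$-form. A second application of Ax's argument controls the poles of that vector field, and this forces it to vanish. That gives Theorem~\ref{thm:main}.

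\vskip 2mm\noindent
{\bf Notation and conventions.}
Varieties are complex unless another field is named. A property holds at a \emph{very general} point if it holds outside a countable union of proper closed subsets. We fix a countable algebraically closed field $k\subset\CC$ over which $E$ is defined; the algebraic closure of a subfield of $\CC$ is taken inside $\CC$. If $X$ is a projective surface with rational double points and $S$ is its minimal resolution then $CH_0(S)=CH_0(X)$, because the exceptional fibers are trees of rational curves. Thus $S$ has trivial orbits if and only if $X$ does, and we will work with canonical models.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rational equivalence in families}
The following fact is standard. The argument is the one used in~\cite[Claim~2.2]{ogrady}.

\begin{lmm}\label{lmm:closed}
Let $\cS\to B$ be a projective morphism of varieties and let $\cX\to B$ be its $n$-th fiber power. The set of $(s,s')\in\cX\times_B\cX$ such that $\sum s_i$ and $\sum s'_i$ are rationally equivalent in their fiber is a countable union of closed subsets.
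\end{lmm}

\begin{proof}
Effective cycles $Z,Z'$ are rationally equivalent if and only if, for some effective $W$, a map from $\PP^1$ to a symmetric product joins $Z+W$ to $Z'+W$, see~\cite[Example~1.6.3]{fulton}. Such data are parametrized by countably many varieties, hence our set is a countable union of constructible sets. It contains the closure of each of them because rational equivalence specializes~\cite[\S20.3]{fulton}.
\end{proof}

\subsection{Differentials}
Let $K\subset F\subset\CC$ be fields. We recall that $\Omega^1_{F/K}\otimes_F\CC\to\Omega^1_{\CC/K}$ is injective with cokernel $\Omega^1_{\CC/F}$, and that $dc=0$ in $\Omega^1_{\CC/F}$ if and only if $c$ is algebraic over $F$. Let $Z$ be a smooth variety over $k$ and $\omega$ a regular $p$-form on $Z$. Given $z\in Z(\CC)$ we let
\begin{equation*}
\omega(z)\in\Omega^p_{\CC/k}
\end{equation*}
be the pull-back of $\omega$ by $z$. We will use Mumford's theorem in the following form; the formulation with K\"ahler differentials goes back to Bloch~\cite{bloch}.

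\begin{lmm}\label{lmm:mumford}
Let $Z$ be a smooth projective variety over $k$ and $\omega\in H^0(\Omega^2_Z)$. Let $z_1,\ldots,z_r\in Z(\CC)$ and suppose that $\sum m_iz_i=0$ in $CH_0(Z_\CC)\otimes\QQ$. Then $\sum m_i\omega(z_i)=0$.
\end{lmm}

\begin{proof}
Multiplying by an integer we may assume that the relation holds in $CH_0(Z_\CC)$. Let $Y$ be a smooth $k$-variety with function field $k(z_1,\ldots,z_r)$ such that the $z_i$ define morphisms $f_i\colon Y\to Z$. Conjugating by automorphisms of $\CC/k$ we get that $\sum m_if_i(y)$ is rationally trivial for every $y\in Y(\CC)$ which is generic over $k$. By Lemma~\ref{lmm:closed} the same holds for all $y\in Y(\CC)$. Mumford's theorem, in the form given in~\cite[\S10.2]{voisinbook}, says that then $\sum m_if_i^*\omega=0$.
\end{proof}

\begin{lmm}\label{lmm:abelian}
Let $P$ be an abelian variety over $k$, let $x\in P(\CC)$ and let $k\subset K\subset\CC$ be an algebraically closed field. The kernel of the map
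\begin{equation*}
H^0(\Omega^1_P)\otimes_kK\lra\Omega^1_{\CC/K},\qquad\omega\mapsto\omega(x)
\end{equation*}
is equal to $N\otimes_kK$ for a $k$-subspace $N\subset H^0(\Omega^1_P)$.
\end{lmm}

\begin{proof}
Let $Z\subset P_K$ be the closure of $x$. The kernel consists of the forms whose pull-back to the smooth locus of $Z$ is zero. Let $P'\subset P_K$ be the abelian subvariety generated by differences of points of $Z$. Then $Z$ lies in a translate of $P'$, and for large $r$ the alternating sum $Z^{2r}\to P'$ is surjective, hence generically smooth. Thus the kernel consists of the forms vanishing on $P'$. Every abelian subvariety of $P_K$ is defined over $k$, and the lemma follows.
\end{proof}

The \emph{support} of $\beta\in\Omega^2_{\CC/k}$ is the smallest subspace $U\subset\Omega^1_{\CC/k}$ such that $\beta\in\bigwedge^2U$. The support of $\sum_{i=1}^na_i\wedge b_i$ is contained in the span of the $a_i,b_i$, with equality if these $2n$ vectors are linearly independent.

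\subsection{The surfaces $X_\ell$}\label{subsec:surfaces}
Choose coordinates $T_0,T_1,T_2$ on $\PP^2$ defined over $k$. From now on $\ell$ is the line with equation
\begin{equation}\label{line}
\lambda:=T_0+t_1T_1+t_2T_2=0,\qquad\text{$t_1,t_2$ algebraically independent over $k$.}
\end{equation}
We let $k(\ell):=k(t_1,t_2)$, $C:=C_\ell$ and $X:=X_\ell$. By Bertini's theorem $C$ is a smooth connected ample curve on $A$. Since $C\cdot C=\deg\pi=6$ it has genus $4$. The restriction map $H^0(\Omega^1_A)\to H^0(K_C)$ is injective.

Let $V$ be the $2$-dimensional irreducible representation of $G$; it is self-dual and defined over $\QQ$. Clearly $H^0(\Omega^1_A)\cong V$. Let $\alpha:=du/w$. Then $\alpha,u\alpha$ is a basis of $H^0(K_D)$, and~\eqref{action} gives that $H^0(K_D)\cong V$. By Schur's lemma the $G$-invariant part of $H^0(\Omega^1_A)\otimes H^0(K_D)$ is spanned by a non-degenerate tensor. Thus there is a basis $\eta_1,\eta_2$ of $H^0(\Omega^1_A)$, defined over $k$, such that
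\begin{equation}\label{sigma}
\sigma:=(\eta_1+u\eta_2)\wedge\alpha
\end{equation}
is a $G$-invariant regular $2$-form on $A\times D$. We let
\begin{equation}\label{gauss}
\gamma:=-(\eta_1|_C)/(\eta_2|_C)\colon C\lra\PP^1
\end{equation}
be the Gauss map. It is non-constant and defined over $k(\ell)$. Since $C$ is smooth, $\eta_1|_C$ and $\eta_2|_C$ have no common zeros. Hence for $c\in\CC$ the set of zeros of $(\eta_1+c\eta_2)|_C$ is $\gamma^{-1}(c)$.

\begin{clm}\label{clm:invariants}
The singularities of $X$ are nodes, $K_X$ is ample, and a generator of $H^0(K_X)$ pulls back to $\sigma|_{C\times D}$. Items~(1) and~(2) of Theorem~\ref{thm:explicit} hold.
\end{clm}

\begin{proof}
The points of $A$ fixed by a $3$-cycle are defined over $k$, hence they do not lie on $C$. Thus stabilizers of points of $C\times D$ have order at most $2$. A transposition acts non-trivially on both curves, so its fixed points on $C\times D$ are isolated and give nodes of $X$. It follows that $K_X$ pulls back to $K_{C\times D}$. Therefore $K_X$ is ample and $K_X^2=8\cdot3\cdot1/6=4$.

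The pencil $\ell$ on $E$ has no base points, because the pencils with a base point form a curve defined over $k$. Hence the first coordinate identifies $C/\langle(23)\rangle$ with $E$. Moreover $C/G=\ell$. It follows that $H^0(K_C)$ is the sum of $V$ and two copies of the sign representation. Taking invariant forms on $C\times D$ we get that $q=0$, that $p_g=1$ and that $\sigma$ gives a generator of $H^0(K_X)$.

The same decomposition holds for Jacobians up to isogeny, and hence for motives. Thus $h^1(D)\cong V\otimes h^1(E')$, and $h^1(C)$ is the sum of $V\otimes h^1(E)$ and a motive on which $G$ acts by the sign. We get that
\begin{equation*}
(h^1(C)\otimes h^1(D))^G\cong h^1(E)\otimes h^1(E').
\end{equation*}
The remaining summands of the motive of $S_\ell$ are powers of the Lefschetz motive. The motive of the Kummer surface of $E\times E'$ is also the sum of $h^1(E)\otimes h^1(E')$ and powers of the Lefschetz motive.
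\end{proof}

Let $\rho\colon C\times D\to X$ be the quotient map. We view points of $C\times D$ as complex points of the $k$-variety $A\times D$.

\begin{clm}\label{clm:equation}
Let $z_1,\ldots,z_n,z'_1,\ldots,z'_n\in C\times D$. If $\sum\rho(z_i)$ is rationally equivalent to $\sum\rho(z'_j)$ then
\begin{equation}\label{basic}
\sum_{i=1}^n\sigma(z_i)=\sum_{j=1}^n\sigma(z'_j)\qquad\text{in }\Omega^2_{\CC/k}.
\end{equation}
\end{clm}

\begin{proof}
The map $\rho(z)\mapsto\sum_{g\in G}gz$ respects rational equivalence with rational coefficients~\cite[Example~1.7.6]{fulton}. Push forward to $A\times D$ and apply Lemma~\ref{lmm:mumford} to the $G$-invariant form $\sigma$.
\end{proof}

\section{The kernel foliation}\label{sec:foliation}

Throughout this section $z_i=(x_i,y_i)$, for $i=1,\ldots,n$, are points of $C\times D$ and $u_i:=u(y_i)$. We make the following assumption.

\begin{hyp}\label{hyp:generic}
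The numbers $u_1,\ldots,u_n$ are algebraically independent over $k(\ell)$, and $k(\ell,z_1,\ldots,z_n)$ has transcendence degree at least $2n-1$ over $k(\ell)$.
\end{hyp}

The case of transcendence degree $2n$ will give Theorem~\ref{thm:explicit}. The other case is needed for Theorem~\ref{thm:main}. We let
\begin{equation}\label{fields}
F_0:=\ov{k(u_1,\ldots,u_n)},\qquad F_1:=\ov{F_0(t_1,t_2)},\qquad F:=\ov{F_1(x_1,\ldots,x_n)}
\end{equation}
and $d:=\trdeg(F/F_1)$. Thus $d\in\{n-1,n\}$ and $\trdeg(F/F_0)=d+2$. We have
\begin{equation}\label{theta}
\sigma(z_i)=\theta_i\wedge\alpha_i,\qquad\theta_i:=\eta_1(x_i)+u_i\eta_2(x_i),\qquad\alpha_i:=\alpha(y_i).
\end{equation}
The $\alpha_i$ form a basis of $\Omega^1_{F_0/k}$. We denote by a bar the image in $\Omega^1_{F/F_0}$ of an element of $\Omega^1_{F/k}$.

Let $\cD$ be the $F$-vector space of $F_0$-derivations of $F$ which annihilate $\ov\theta_1,\ldots,\ov\theta_n$. Its field of constants is
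\begin{equation*}
K:=\{c\in F\mid\partial c=0\ \text{ for all }\partial\in\cD\}.
\end{equation*}
This is an algebraically closed field containing $F_0$. When $d=n$ one should think of $\cD$ as the kernel of the $2$-form on the total space of the family $\{(C_\ell\times D)^n\}_\ell$, and of $K$ as its field of algebraic first integrals.

We start with a lemma on plane curves. Let $v_i$ be a non-zero invariant vector field on $A$, defined over $F_0$, which is killed by $\eta_1+u_i\eta_2$. We view $\lambda,T_1,T_2$ as sections of $L:=\pi^*\cO(1)$. Since $\lambda$ vanishes simply along $C$, its derivative in the direction $v_i$ is a section $\delta_i\in H^0(C,L)$. The zeros of $\delta_i$ are the points where $v_i$ is tangent to $C$, i.e.~the points of $\gamma^{-1}(u_i)$. We let
\begin{equation}\label{phi}
C_i:=C\setminus\gamma^{-1}(u_i),\qquad\Phi_i:=\left(\frac{T_1}{\delta_i},\frac{T_2}{\delta_i}\right)\colon C_i\lra\CC^2 .
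\end{equation}
These maps are defined over $F_1$.

\begin{lmm}\label{lmm:curves}
Let $m_1,\ldots,m_n\in\CC$ be not all zero. The set
\begin{equation*}
W:=\Big\{(p_1,\ldots,p_n)\in C_1\times\ldots\times C_n\ \Big|\ \sum_{i=1}^nm_i\Phi_i(p_i)=0\Big\}
\end{equation*}
is empty or has dimension at most $n-2$.
\end{lmm}

\begin{proof}
The coordinates $T_1,T_2$ have no common zero on $\ell$, hence $\Phi_i$ vanishes nowhere. Thus $W$ is empty if only one $m_i$ is non-zero, and we may assume that $m_1m_2\ne0$. The map $\Phi_i$ has a pole at each point of $\gamma^{-1}(u_i)$. Hence it is finite, and its image is a closed irreducible plane curve. If we identify the line at infinity with $\ell$ by means of $[T_1:T_2]$, the set of points at infinity of $\Phi_i(C_i)$ is $\pi(\gamma^{-1}(u_i))$.

It suffices to prove that for every $c\in\CC^2$ the equation $m_1\Phi_1(p_1)+m_2\Phi_2(p_2)=c$ has finitely many solutions. Otherwise the curves $m_1\Phi_1(C_1)$ and $c-m_2\Phi_2(C_2)$ coincide. Comparing points at infinity we get that $\pi(\gamma^{-1}(u_1))=\pi(\gamma^{-1}(u_2))$. Then $u_2$ is algebraic over $k(\ell,u_1)$, against Hypothesis~\ref{hyp:generic}.
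\end{proof}

\begin{prp}\label{prp:constants}
Suppose that $\gamma(x_i)\ne u_i$ for all $i$ and that $\dim_F\cD\ge2$. Then $\dim_F\cD=2$, $d=n$ and $K=F_0$.
\end{prp}

\begin{proof}
Let $\partial\in\cD$. The derivative $\partial x_i$ is a tangent vector to $A$ killed by $\eta_1+u_i\eta_2$, so it is a multiple of $v_i$. Applying $\partial$ to the equation $\lambda(x_i)=0$ we get that
\begin{equation}\label{velocity}
\partial x_i=-\frac{(\partial t_1)T_1+(\partial t_2)T_2}{\delta_i}(x_i)\cdot v_i .
\end{equation}
Thus $\partial$ is determined by $(\partial t_1,\partial t_2)$. It follows that $\dim_F\cD=2$ and that $(\partial t_1,\partial t_2)$ takes every value in $F^2$.

We claim that $\theta_1,\ldots,\theta_n$ are linearly independent in $\Omega^1_{F/K}$. Suppose the contrary, and choose a relation $\sum c_i\theta_i=0$ with as few non-zero coefficients $c_i\in F$ as possible, one of them being equal to $1$. We argue as in~\cite{ax1}. Since $u_i\in K$ the image of $\theta_i$ in $\Omega^1_{F/K}$ is closed, and it is annihilated by every $\partial\in\cD$. By Cartan's formula its Lie derivative along $\partial$ vanishes. Hence $\sum(\partial c_i)\theta_i=0$, and minimality gives that $\partial c_i=0$. Therefore $c_i\in K$ for all $i$.

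Now apply Lemma~\ref{lmm:abelian} to the point $(x_1,\ldots,x_n)$ of $A^n$. We get forms $\omega_1,\ldots,\omega_n\in H^0(\Omega^1_A)$, defined over $k$ and not all zero, such that $\sum\omega_i(x_i)=0$ in $\Omega^1_{F/K}$. Let $m_i:=\langle\omega_i,v_i\rangle\in F_0$. Since $u_i\notin k$ we have $m_i\ne0$ whenever $\omega_i\ne0$. Contracting the relation with all $\partial\in\cD$ and using~\eqref{velocity} we get that
\begin{equation*}
\sum_{i=1}^nm_i\Phi_i(x_i)=0 .
\end{equation*}
This equation is defined over $F_1$, hence Lemma~\ref{lmm:curves} gives that $d\le n-2$. That contradicts Hypothesis~\ref{hyp:generic}, and the claim is proved.

The $\theta_i$ lie in the annihilator of $\cD$, which has codimension $2$ in $\Omega^1_{F/K}$. Hence
\begin{equation*}
n+2\le\trdeg(F/K)\le\trdeg(F/F_0)=d+2\le n+2 .
\end{equation*}
Thus $d=n$ and $K$ is algebraic over $F_0$, i.e.~$K=F_0$.
\end{proof}

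\begin{crl}\label{crl:independent}
The elements $\ov\theta_1,\ldots,\ov\theta_n$ of $\Omega^1_{F/F_0}$ are linearly independent over $F$.
\end{crl}

\begin{proof}
First suppose that $\gamma(x_i)\ne u_i$ for all $i$. If the $\ov\theta_i$ are dependent then $\dim_F\cD\ge(d+2)-(n-1)\ge2$. Proposition~\ref{prp:constants} gives that $d=n$ and $\dim_F\cD=2$, and this contradicts the first inequality.

Next suppose that, say, $\gamma(x_1)=u_1$. Then $x_1\in C(F_1)$, and hence $(x_2,\ldots,x_n)$ is a generic point of $C^{n-1}$ over $F_1$. Thus in $\Omega^1_{F/F_1}$ the image of $\theta_1$ is zero while those of $\theta_2,\ldots,\theta_n$ are independent. It remains to prove that $\ov\theta_1\ne0$. Suppose that $\ov\theta_1=0$. Since $u_1\notin k$, Lemma~\ref{lmm:abelian} gives that both $\eta_1(x_1)$ and $\eta_2(x_1)$ vanish in $\Omega^1_{F/F_0}$, i.e.~$x_1\in A(F_0)$. That is absurd: $\ell$ contains no $F_0$-point because $t_1,t_2$ are algebraically independent over $F_0$.
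\end{proof}

\begin{prp}\label{prp:algebraic}
Let $z'_j=(x'_j,y'_j)$, for $j=1,\ldots,n$, be points of $C\times D$ such that~\eqref{basic} holds. Then the following hold:
\begin{enumerate}
\item[(1)] $y'_j\notin D(k)$. In particular we may define $u'_j$, $\theta'_j$ and $\alpha'_j$ as in~\eqref{theta}.
\item[(2)] The $2n$ vectors $\theta'_j,\alpha'_j$ are linearly independent, and they span the same subspace of $\Omega^1_{\CC/k}$ as the $\theta_i,\alpha_i$.
\item[(3)] Each $z'_j$ is defined over $F$.
\end{enumerate}
\end{prp}

\begin{proof}
By Corollary~\ref{crl:independent} the vectors $\theta_i,\alpha_i$ are linearly independent. Hence their span $U$ is the support of the left-hand side of~\eqref{basic}, and $\dim U=2n$. The $2$-vector $\sigma(z'_j)$ is zero if $y'_j\in D(k)$, and it is equal to $\theta'_j\wedge\alpha'_j$ otherwise. Comparing supports we get Items~(1) and~(2).

The image of $U$ in $\Omega^1_{\CC/F}$ is zero. Applying this to $\alpha'_j$ we get that $y'_j\in D(F)$. Then $(\eta_1+u'_j\eta_2)|_C$ is a non-zero form defined over $F$, and its pull-back by $x'_j$ vanishes in $\Omega^1_{\CC/F}$. Thus $x'_j$ is not a generic point of $C$ over $F$, i.e.~$x'_j\in C(F)$.
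\end{proof}

\section{Orbits on the product-quotient surfaces}\label{sec:orbits}

\begin{prp}\label{prp:rigid}
Let $(z_1,\ldots,z_n)\in(C\times D)^n$ be generic over $k(\ell)$. Let $z'_1,\ldots,z'_n\in C\times D$ and suppose that~\eqref{basic} holds. Then, after renumbering, $z'_i\in Gz_i$ for all $i$.
\end{prp}

\begin{proof}
We use the notation of Section~\ref{sec:foliation}. Here $d=n$, so $\gamma(x_i)\ne u_i$ for all $i$ and $\dim_F\cD\ge2$. Thus $K=F_0$ by Proposition~\ref{prp:constants}. We also notice that
\begin{equation}\label{free}
\text{the $2n$ elements $\ov{\eta_1(x_i)},\ \ov{\eta_2(x_i)}$ are linearly independent over $F_0$.}
\end{equation}
In fact their images in $\Omega^1_{F/F_1}$ are the values at a generic point of $2n$ linearly independent regular forms on $C^n$.

By Proposition~\ref{prp:algebraic} the points $z'_j$ are defined over $F$, and $du'_j$ is a combination of the $\theta_i,\alpha_i$. Hence $\partial u'_j=0$ for every $\partial\in\cD$, i.e.~$u'_j\in K=F_0$. It follows that the $\alpha'_j$ form a second basis of $\Omega^1_{F_0/k}$. Write $\alpha_i=\sum_jc_{ji}\alpha'_j$, where $(c_{ji})\in GL_n(F_0)$. Equation~\eqref{basic} reads
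\begin{equation*}
\sum_j\Big(\theta'_j-\sum_ic_{ji}\theta_i\Big)\wedge\alpha'_j=0 .
\end{equation*}
By Cartan's lemma each bracket is a combination of the $\alpha'_j$. Therefore
\begin{equation}\label{linear}
\ov{\theta'_j}=\sum_{i=1}^nc_{ji}\ov\theta_i,\qquad j=1,\ldots,n .
\end{equation}

Fix $j$. Apply Lemma~\ref{lmm:abelian} to the point $(x_1,\ldots,x_n,x'_j)$ of $A^{n+1}$ and to the field $F_0$, and let $N$ be the resulting $k$-space of relations. By~\eqref{linear} the projection of $N\otimes F_0$ to the last factor contains $\eta_1+u'_j\eta_2$. Since $u'_j\notin k$, the projection of $N$ is all of $H^0(\Omega^1_A)$. Thus there exist $\omega_{1i},\omega_{2i}\in H^0(\Omega^1_A)$, defined over $k$, such that
\begin{equation}\label{rational}
\ov{\eta_\nu(x'_j)}=\sum_{i=1}^n\ov{\omega_{\nu i}(x_i)},\qquad\nu=1,2 .
\end{equation}
Substituting in~\eqref{linear} and using~\eqref{free} we get that
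\begin{equation*}
\omega_{1i}+u'_j\,\omega_{2i}=c_{ji}(\eta_1+u_i\eta_2),\qquad i=1,\ldots,n .
\end{equation*}
If $c_{ji}=0$ this gives that $\omega_{1i}=\omega_{2i}=0$. If $c_{ji}\ne0$ it gives that $u_i\in k(u'_j)$. The latter holds for at most one $i$, because the $u_i$ are algebraically independent. Since $(c_{ji})$ is invertible we may renumber the $z'_j$ so that it becomes diagonal.

Now~\eqref{rational} shows that $\eta_1(x'_j)$ and $\eta_2(x'_j)$ vanish in $\Omega^1_{F/F_0(x_j)}$. Hence $x'_j$ is algebraic over $F_0(x_j)$. The line $\ell$ is not algebraic over $F_0(x_j)$, because
\begin{equation*}
\trdeg(F_0(t_1,t_2,x_j)/F_0)=3>\dim A .
\end{equation*}
On the other hand $\ell$ contains $\pi(x_j)$ and $\pi(x'_j)$. It follows that $\pi(x_j)=\pi(x'_j)$, i.e.~$x'_j\in Gx_j$.

Since $\sigma$ is $G$-invariant we may replace each $z'_j$ by a $G$-translate and assume that $x'_j=x_j$. Equation~\eqref{linear} holds for the new points as well, with a new matrix $(c_{ji})$. By~\eqref{free} it gives that $(c_{ji})$ is the identity and that $u'_j=u_j$. Then $\alpha'_j=\alpha_j$, hence $w(y'_j)=w(y_j)$. We have proved that $z'_j=z_j$.
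\end{proof}

\noindent{\it Proof of Theorem~\ref{thm:explicit}.\/}
A very general line satisfies~\eqref{line}, because $k$ is countable. Items~(1) and~(2) were proved in Claim~\ref{clm:invariants}. A very general point of $X^n$ is the image of a point of $(C\times D)^n$ which is generic over $k(\ell)$. Thus Item~(3) follows from Claim~\ref{clm:equation} and Proposition~\ref{prp:rigid}.
\qed

\vskip 2mm
We will also need to locate the divisors of $X^n$ along which orbits may become uncountable.

\begin{prp}\label{prp:vertical}
Let $Y\subset X^n$ be an irreducible closed subset of codimension at most $1$. Suppose that $\sum s_i$ has uncountable orbit for every $(s_1,\ldots,s_n)\in Y$. Then $Y$ does not dominate $(D/G)^n$.
\end{prp}

\begin{proof}
Suppose that it does. A component of the inverse image of $Y$ in $(C\times D)^n$ has dimension at least $2n-1$ and dominates $D^n$. Choose a point of that component which is generic over a countable field of definition containing $k(\ell)$. It satisfies Hypothesis~\ref{hyp:generic}. The field $F$ of~\eqref{fields} is countable, hence the corresponding orbit is countable by Claim~\ref{clm:equation} and Item~(3) of Proposition~\ref{prp:algebraic}. This contradicts our assumption.
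\end{proof}

\section{Deformations}\label{sec:deform}

The goal of this section is the following result.

\begin{prp}\label{prp:deform}
Let $B$ be an irreducible variety and $\cS\to B$ a flat projective family of canonical models of surfaces of general type with $p_g=1$. Suppose that one fiber is isomorphic to $X$. Then the very general fiber has trivial orbits.
\end{prp}

First we prove a vanishing result for multivalued vector fields. Let $\sigma_n$ be the $2$-form on the smooth locus of $X^n$ obtained by summing the pull-backs of a generator of $H^0(K_X)$.

\begin{lmm}\label{lmm:fields}
Let $X^\circ$ be a dense open subset of the smooth locus of $X^n$ such that no divisor contained in $X^n\setminus X^\circ$ dominates $(D/G)^n$. Let $Y$ be an irreducible variety, $p\colon Y\to X^\circ$ a finite surjective map and $\xi\in H^0(Y,p^*T_{X^\circ})$. Suppose that on the locus where $p$ is \'etale the Lie derivative of $p^*\sigma_n$ along $\xi$ vanishes. Then $\xi=0$.
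\end{lmm}

\begin{proof}
Let $Z\subset(C\times D)^n$ be the inverse image of $X^\circ$; it is \'etale over $X^\circ$. We pull back $Y$ and $\xi$ to $Z$, and we view $\xi$ as a vector field on $Z$ with finitely many branches. By hypothesis there is a dense open $U\subset D^n$ such that $(C^n\times U)\setminus Z$ has codimension at least $2$ in $C^n\times U$.

Let $\xi_i$ be the component of $\xi$ along the $i$-th copy of $C$. The $m$-th elementary symmetric function of the branches of $\xi_i$ is a regular section on $Z$ of the pull-back of $T_C^{\otimes m}$, because $p$ is finite and $Z$ is smooth. It extends to $C^n\times U$, and it vanishes because $\deg T_C<0$. Hence $\xi_i=0$.

Let $b_i$ be the contraction of $\xi$ with the form $\alpha$ on the $i$-th copy of $D$. The elementary symmetric functions of the branches of $b_i$ extend to regular functions on $C^n\times U$, so they are pulled back from $U$. Thus a local analytic branch of $b_i$ depends only on the point of $D^n$.

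Let $\eta_1^{(i)},\eta_2^{(i)}$ and $u^{(i)}$ be the pull-backs of $\eta_1,\eta_2$ and $u$ from the $i$-th factor. By~\eqref{sigma} the contraction of $\xi$ with $\sigma_n$ is a non-zero constant multiple of $\sum_ib_i(\eta_1^{(i)}+u^{(i)}\eta_2^{(i)})$. By hypothesis it is closed, i.e.
\begin{equation*}
\sum_{i=1}^n\Big(db_i\wedge\eta_1^{(i)}+d(b_iu^{(i)})\wedge\eta_2^{(i)}\Big)=0 .
\end{equation*}
The $2n$ forms $\eta_\nu^{(i)}$ are linearly independent over $\CC$ on every open subset of $C^n$. Contracting with a tangent vector to $D^n$ we get that $b_i$ and $b_iu^{(i)}$ are both locally constant. Hence $b_i=0$ for all $i$, and $\xi=0$.
\end{proof}

\noindent{\it Proof of Proposition~\ref{prp:deform}.\/}
Fix $n$ and let $\cX\to B$ be the $n$-th fiber power of $\cS$; it is irreducible. Let $\Delta\subset\cX\times_B\cX$ be the union of the graphs of the permutations of the $n$ factors. By Lemma~\ref{lmm:closed} the rationally equivalent pairs form a countable union of irreducible closed subsets of $\cX\times_B\cX$. It suffices to prove that each of these subsets which dominates $\cX$ under the first projection is contained in $\Delta$. Suppose that one of them is not.

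We restrict the family to a smooth irreducible curve $T\to B$ which passes through a general point of $B$ and has a point $0$ with fiber $X$. We still denote by $\cX\to T$ the fiber power. After shrinking $T$ we may assume that $0$ has an equation $\epsilon\in\cO(T)$, and, since $p_g$ is constant, that a generator of $H^0(K_X)$ extends to a section of the relative dualizing sheaf. Thus $\sigma_n$ extends to a relative $2$-form on the smooth locus of $\cX\to T$.

Taking the closure of a suitable closed point of the generic fiber of the first projection, we get an irreducible closed subset of $\cX\times_T\cX$ which consists of rationally equivalent pairs, is generically finite over $\cX$ and is not contained in $\Delta$. Let $\Gamma$ be its normalization and let
\begin{equation*}
p,p'\colon\Gamma\lra\cX
\end{equation*}
be the two projections. After a further base change $\epsilon\mapsto\epsilon^{1/r}$, normalization and choice of a component, we may assume by Abhyankar's lemma that the fiber $\Gamma_0$ over $0$ is generically reduced. It is then reduced, because $\Gamma$ is normal. It has pure dimension $2n$.

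Let $X^\circ\subset X^n$ be the set of $n$-tuples of distinct smooth points of $X$ over which the fiber of $p$ is finite. It is open because $p$ is proper. If the fiber of $p$ over $(s_1,\ldots,s_n)$ is infinite then $\sum s_i$ has uncountable orbit. The tuples with a singular entry or with two equal entries form a subset of codimension $2$. By Proposition~\ref{prp:vertical} we get that $X^\circ$ satisfies the hypothesis of Lemma~\ref{lmm:fields}.

Every irreducible component of $p^{-1}(X^\circ)$ is finite and surjective over $X^\circ$. Since $X$ has trivial orbits, on each component $p'$ is the composition of $p$ and a permutation. Components with different permutations are disjoint, because the entries of a point of $X^\circ$ are distinct. Composing $p'$ with a permutation we may assume that the union $\Gamma^\circ$ of the components on which $p'=p$ is not empty. It is an open subset of $\Gamma_0$.

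For a local function $f$ on $\cX$ the difference $(p')^*f-p^*f$ vanishes on $\Gamma^\circ$. Let $a\ge1$ be the largest integer such that all these differences are divisible by $\epsilon^a$ at all points of $\Gamma^\circ$; it exists because $p'\ne p$ on $\Gamma$. The formula
\begin{equation}\label{leading}
\xi(f):=\frac{(p')^*f-p^*f}{\epsilon^a}\bigg|_{\Gamma^\circ}
\end{equation}
defines an $\cO_T$-linear derivation, i.e.~a regular section $\xi$ of $p^*T_{X^\circ}$ on $\Gamma^\circ$. Since $a$ is maximal and $\Gamma_0$ is reduced, $\xi$ is not identically zero on some component $Y$ of $\Gamma^\circ$.

At a general point of $Y$ the map $p\colon\Gamma\to\cX$ is \'etale, because $\epsilon$ is a local equation of both $Y$ and $X^n$. Near such a point $p'\circ p^{-1}$ is a family of local biholomorphisms of the fibers of $\cX\to T$. In local coordinates it has the form
\begin{equation*}
\mathrm{id}+\epsilon^a\xi+O(\epsilon^{a+1}).
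\end{equation*}
Each point is rationally equivalent to its image. By Mumford's theorem~\cite{mum} these maps preserve the relative $2$-form. The coefficient of $\epsilon^a$ in that identity says that the Lie derivative of $\sigma_n$ along $\xi$ vanishes. By Lemma~\ref{lmm:fields} we get that $\xi|_Y=0$, and that is the desired contradiction.
\qed

\vskip 2mm\noindent
{\it Proof of Theorem~\ref{thm:main}.\/}
Let $\gM$ be any irreducible component of the moduli space which contains the point representing $S_\ell$. By Gieseker's construction~\cite{gieseker}, $\gM$ is the image of an irreducible component $B$ of the Hilbert scheme of $5$-canonically embedded canonical models. One fiber of the universal family over $B$ is isomorphic to $X$, see Claim~\ref{clm:invariants}. By Proposition~\ref{prp:deform} the very general member of $\gM$ has trivial orbits. Lastly, every component of the moduli space has dimension at least $10\chi(\cO)-2K^2$, see~\cite{catanese}. In our case that number is $12$.
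\qed

\section{Surfaces not of general type}\label{sec:special}

We close by showing that a negative answer to Question~\ref{qst:dense} can occur only in general type. For $K3$ surfaces the argument is Maclean's~\cite{maclean}, with curves supplied by Chen and Gounelas~\cite{cg}. The passage to elliptic surfaces is that of Bloch, Kas and Lieberman~\cite{bkl}.

\begin{prp}\label{prp:special}
Let $S$ be a smooth projective surface with $p_g(S)=1$ and $q(S)=0$ which is not of general type. Then the orbit of a general point of $S$ is Zariski dense.
\end{prp}

\begin{proof}
We may assume that $S$ is minimal. Then $S$ is a $K3$ surface or an elliptic surface over $\PP^1$. By Roitman's theorem~\cite{roitman} the group $CH_0(S)$ is torsion-free. Hence, given a map from an elliptic curve to $S$, points which differ by torsion have rationally equivalent images. It follows that if an orbit meets an integral curve of geometric genus $1$ then it contains infinitely many points of that curve.

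Let $S$ be a $K3$ surface. By~\cite[Theorem~A]{cg} there are $1$-parameter families of integral curves of geometric genus $1$ on $S$ with arbitrarily large self-intersection. Choose two families with different self-intersections. The second family covers a dense open $U\subset S$, and a general $s\in S$ lies on a curve $R$ of the first family which meets $U$. The orbit of $s$ contains infinitely many points of $R\cap U$. Its closure contains a curve of the second family through each of them. These curves are different from $R$, so there are infinitely many of them and the closure is $S$.

Now let $S\to\PP^1$ be elliptic. Its Jacobian fibration $J\to\PP^1$ has a section and $\chi(\cO_J)=\chi(\cO_S)=2$, hence $J$ is a $K3$ surface. A multisection of degree $m$ defines a map $\varphi\colon S\dashrightarrow J$. Over the union of the smooth fibers $\varphi$ is finite \'etale, and its fibers are the orbits of translation by $m$-torsion points. Thus the transpose of the graph of $\varphi$ sends the class of $\varphi(s)$ to the class of $m^2s$. It follows that points $s,s'$ of smooth fibers are rationally equivalent whenever $\varphi(s),\varphi(s')$ are. The result for $S$ now follows from the result for $J$.
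\end{proof}

\end{document}
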